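\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\title[The Topology of Frame Bundle Limits]{The Topology of Frame Bundle Limits under a Lower Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed Riemannian manifold $M$ of dimension $n\ge2$, we determine,
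up to equivariant homeomorphism, all Gromov--Hausdorff limits of the
orthonormal frame bundles of $n$-manifolds that converge to $M$ with a lower
bound on sectional curvature. They are exactly the Hausdorff quotients of the
frame bundle of $M$ in which each fiber is divided by a connected group. All of
them are realized by uniformly convergent metrics that keep any strict lower
curvature bound of $M$. In particular, every closed connected subgroup of
$\SO(n)$ occurs as an isotropy group. For an arbitrary noncollapsing sequence,
we show that the limit is a manifold precisely where the dimension of its
fibers is locally constant. Thus the conclusion of Yamaguchi's frame bundle
conjecture holds over an open dense subset of the base, and the complement of
this subset can be any closed nowhere dense set.
\end{abstract}

\maketitle

\section{Introduction}

Yamaguchi conjectured that passing to frame bundles removes the singularities
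that form under a lower curvature bound: if Riemannian $n$-manifolds with
$\sec\ge-1$ and bounded diameter converge, then the limits of their orthonormal
frame bundles should be topological manifolds \cite[p.~323]{Yam}. Qian and
Tuschmann \cite{QT} recently disproved this for the Levi--Civita connection
metrics. By smoothing the two tips of a spindle, they obtain metrics on $S^n$
with $\sec\ge1/\pi$ and at least $2^{1-n}$ times the round volume, whose
oriented frame bundles converge to the suspension
$\Sigma(S^{n-1}\times\SO(n))$. This limit has two nonmanifold points, which lie
over the two metric singularities of the base. They also prove that a
noncollapsed limit is a manifold if short loops have uniformly small holonomy.

In this paper we find all the spaces that occur as limits over a smooth base.
For an arbitrary noncollapsing sequence, we decide at which points the limit is
a manifold.

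The manifolds $M$ and $M_i$ are always closed, connected, and of dimension
$n\ge2$. Put $G=\OO(n)$, and give $\fg=\mathfrak{so}(n)$ the inner product
$-\frac12\operatorname{tr}(UV)$. As in \cite{QT}, the orthonormal frame bundle
$FM=F(M,g)$ carries the metric
\[
 \pi^*g+|\omega|^2,
\]
where $\omega$ is the Levi--Civita connection form. If $M$ is orientable, we
place the two components of $FM$ at infinite distance. Restricting to one of
them gives the corresponding statements for the oriented frame bundle $F^+M$
and the group $\SO(n)$.

We say that $FM_i$ \emph{converges equivariantly} to a compact space $Y$ with
an isometric right $G$-action if there are $\eps_i$-Gromov--Hausdorff
approximations $f_i:FM_i\to Y$ with
\[
 d\bigl(f_i(pA),f_i(p)A\bigr)\le\eps_i\longrightarrow0
 \qquad(p\in FM_i,\ A\in G).
\]
Here infinite distances are replaced by a large constant. In this situation
$M_i$ converges to $X=Y/G$, and we write $\pi:Y\to X$ for the projection. A
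lower curvature bound and an upper diameter bound guarantee an equivariantly
convergent subsequence (see the proof of \cite[Theorem~10.1]{QT}).

Our main result is the following.

\begin{theorem}[Classification over a smooth base]\label{thm:main}
Let $(M,g)$ have $\sec_g>\kappa$, where $\kappa\in\R$. For a compact Hausdorff
$G$-space $Y$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All isotropy groups of $Y$ are connected, and there is a continuous
equivariant map $\Psi:FM\to Y$ that induces a homeomorphism $M\to Y/G$.
\item There are smooth metrics $g_i$ on $M$ with $\sec_{g_i}>\kappa$,
converging uniformly to $g$, such that $F(M,g_i)$ converges equivariantly to a
space equivariantly homeomorphic to $Y$.
\item There are Riemannian $n$-manifolds $M_i$ with a uniform lower bound on
sectional curvature, converging to $(M,g)$ in the Gromov--Hausdorff topology,
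such that $FM_i$ converges equivariantly to a space equivariantly homeomorphic
to $Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
The limit metric in (ii) is explicit: for a suitable choice of $\Psi$, it is
the quotient metric induced from $FM$ (Theorem~\ref{thm:convergence}). If the
curvature operator of $g$ has all eigenvalues greater than $\kappa$, then the
$g_i$ can be chosen with the same property (Remark~\ref{rem:operator}).
\end{remark}

The second theorem allows the base $X$ to be singular.

\begin{theorem}[Manifold criterion]\label{thm:criterion}
Suppose that $\sec_{M_i}\ge\kappa$, $\diam M_i\le D$, and $\Vol M_i\ge v>0$,
and that $FM_i$ converges equivariantly to $Y$. Let $X_0\subset X=Y/G$ be the
set on which $x\mapsto\dim\pi^{-1}(x)$ is locally constant. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all isotropy groups of $Y$ are connected;
\item $X_0$ is open and dense, $\pi$ is locally trivial over $X_0$, and
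$\pi^{-1}(X_0)$ is locally Euclidean;
\item no point outside $\pi^{-1}(X_0)$ has a neighborhood that is a
topological manifold, with or without boundary.
\end{enumerate}
In particular, $Y$ is a manifold if and only if all its isotropy groups are
conjugate.
\end{theorem}

Together, the two theorems show that every closed Riemannian manifold is the
base of a counterexample to the conjecture. They also identify the possible
fibers and singular sets.

\begin{corollary}[Prescribed singularities]\label{cor:examples}
Let $(M,g)$ have $\sec_g>\kappa$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every closed nowhere dense set $K\subset M$, there is a limit as in
Theorem~\ref{thm:main}\textup{(ii)} whose set of nonmanifold points is exactly
$\pi^{-1}(K)$.
\item For every closed connected subgroup $H\subset\SO(n)$ and every $x\in M$,
there is such a limit whose fiber over $x$ is $H\backslash G$ and whose other
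fibers are free orbits.
\item There are metrics on $S^n$ with $\sec\ge1$, converging uniformly to the
unit round metric, whose oriented frame bundles converge to a space
homeomorphic to $\Sigma(S^{n-1}\times\SO(n))$.
\end{enumerate}
\end{corollary}

By Theorem~\ref{thm:criterion}, no other sets can occur in (a), and no other
groups in (b). Part (c) produces the singular space of \cite{QT} with volumes
tending to the largest value allowed by the curvature bound. Taking $M$
nonorientable in (a) gives counterexamples with connected full frame bundles in
every dimension; in \cite{QT} these are obtained in even dimensions.

The isotropy groups of $Y$ are the frame bundle counterparts of Sol\'orzano's
wane groups \cite{Sol}. Si and Xu \cite{SX} study them, as infinitesimal
holonomy groups, under a two-sided Ricci bound. They also point out that with
only a lower Ricci bound a singular fiber may lie over a regular point, and
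that all fibers may degenerate to two points when the singular points of the
base are dense. Correa, Galindo, and Grama \cite{CGG} obtain homogeneous spaces
with connected isotropy as limits of principal bundles, but there the
connection may be chosen freely and the base shrinks to a point. The group in
\cite{QT} is $\SO(n)$, and the Eguchi--Hanson example in \cite{SX} gives
$\mathrm{SU}(2)$. Both are Riemannian holonomy groups, so one might expect a
restriction like Berger's list. Corollary~\ref{cor:examples}(b) shows that
there is none. For instance, every circle subgroup of $\SO(4)$ occurs.

The main difficulty is to make short loops generate a given subgroup and
nothing more. We concentrate a small amount of positive curvature along a
geodesic. A helix of slope $\alpha$ around it gains holonomy of order $\alpha$,
while its length increases only by an amount of order $\alpha^2$. Repeating
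this along the helix on ever smaller scales lets us accumulate holonomy in one
chosen direction of $\fg$. The helices are modeled on Nash's spirals
\cite{Nash}. We organize the iteration by means of an extremal function, an
idea taken from Burkholder's method for martingale inequalities \cite{Bur}.

\section{The concentrated base metrics}\label{sec:base}

A \emph{coframe} on an $n$-manifold $U$ is a smooth $\R^n$-valued one-form
$\theta$ that is an isomorphism on each tangent space. It determines the metric
$g=|\theta|^2$ and the $\fg$-valued Levi--Civita form $\omega$, characterized
by $d\theta=-\omega\wedge\theta$. We use $\theta$ to identify tangent vectors
with vectors in $\R^n$. For $\mu,\nu\in\R^n$, put
$\mu\wedge\nu=\mu\nu^T-\nu\mu^T\in\fg$. This is a unit vector if $\mu,\nu$ are
orthonormal.

Let $n\ge3$, and let $(t,y)\in\R\times\R^{n-1}$ be Fermi coordinates along an
embedded geodesic segment. Put $r=|y|$ and $dy^2=\sum_k dy_k^2$, and write $X'$
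for the component of a vector $X$ in the span of the $\partial_{y_k}$. Fix
$\delta>0$ and a smooth function $\chi$, $0\le\chi\le1$, with compact support
in the coordinate domain. For small $\rho>0$, define
\[
 \ell=(r^2+\rho^2)^{1/2},\qquad u=\delta(\rho\ell)^{1/2},\qquad
 g_\rho=g-2\chi^2u\,dy^2 .
\]
Let $S$ be the positive $g$-symmetric endomorphism with
$g_\rho=g(S\cdot,S\cdot)$. Then $\theta_\rho=\theta\circ S$ is a coframe for
$g_\rho$. As a function of $r$, the profile $u$ satisfies
\begin{equation}\label{eq:slope}
 0\le u'(r)\le\delta/2,\qquad u'(\rho)=2^{-7/4}\delta .
\end{equation}
Related deformations, which concentrate curvature near a submanifold, appear in
\cite{SW}. There the change of metric is $C^1$-small. Here the first
derivatives must change by a definite amount.

\begin{lemma}\label{lem:defect}
Suppose that $\sec_g>\kappa$. As $\rho\to0$, the coframes $\theta_\rho$
converge uniformly to $\theta$, eventually $\sec_{g_\rho}>\kappa$, and
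\begin{equation}\label{eq:defect}
 \omega_\rho(X)=\omega(X)+\chi^2u'(r)\,\partial_r\wedge X'+o(1)|X|
\end{equation}
uniformly. The same holds for $n=2$ if $y\in\R^2$ are normal coordinates at a
point and the variable $t$ is omitted.
\end{lemma}

\begin{proof}
Put $E=u/\ell^2$. Then $E\ell\le\delta$, and $E\ell^2=u$ tends to zero
uniformly on the support of $\chi$. We have
\[
 \partial_ju=\tfrac12Ey_j,\qquad
 \partial_j\partial_ku=\tfrac12E\bigl(\delta_{jk}-\tfrac32y_jy_k/\ell^2\bigr).
\]
Hence the sum of any two eigenvalues of $(\partial_j\partial_ku)$ is at least
$E/4$. The function $f=\chi^2u$ satisfies
\begin{align*}
 \partial_tf,\ \partial_t^2f&=O(u),&
 \partial_jf&=\chi^2\partial_ju+O(u),\\
 \partial_t\partial_jf&=O(\chi E\ell+u),&
 \partial_j\partial_kf&=\chi^2\partial_j\partial_ku+O(\chi E\ell+u).
\end{align*}
We insert these estimates into
\begin{align*}
 R_{abcd}={}&\tfrac12(\partial_b\partial_cg_{ad}+\partial_a\partial_dg_{bc}
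 -\partial_a\partial_cg_{bd}-\partial_b\partial_dg_{ac})\\
 &+g^{pq}(\Gamma_{p,bc}\Gamma_{q,ad}-\Gamma_{p,bd}\Gamma_{q,ac}).
\end{align*}
Since the axis is a geodesic, the Christoffel symbols of $g$ are $O(r)$.
Passing to $g_\rho$ changes them by $O(\chi^2E\ell+u)$, and only by $O(u)$ if
one of the three indices is $t$. Therefore the quadratic term changes by $O(u)$
if one of $a,b,c,d$ is $t$, and by $O(\chi E\ell+u)$ otherwise.

It follows that the components of the curvature tensor with two indices $t$
change by $O(u)$, and those with one index $t$ change by $O(\chi E\ell+u)$. Up
to $O(\chi E\ell+u)$, the remaining components change by $\chi^2$ times the
quadratic form on $\Lambda^2\R^{n-1}$ whose eigenvalues are the sums of two
eigenvalues of $(\partial_j\partial_ku)$. Let $\sigma$ be a unit two-vector,
and let $\sigma'$ be its component in $\Lambda^2\R^{n-1}$. Then
\begin{equation}\label{eq:curvature}
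 \begin{aligned}
 R_{g_\rho}(\sigma,\sigma)-R_g(\sigma,\sigma)
 &\ge\tfrac14\chi^2E|\sigma'|^2-C\chi E\ell|\sigma'|-Cu\\
 &\ge-C^2E\ell^2-Cu=-(C^2+C)u .
 \end{aligned}
\end{equation}
Since $u\to0$ and $g_\rho\to g$ uniformly, the strict curvature bound persists
for small $\rho$.

Finally, $S\to I$ and $(\nabla_XS)Z=-\chi^2du(X)Z'+o(1)|X||Z|$ uniformly. Thus
the structure equations show that $a=\omega_\rho-\omega$ satisfies
\[
 (a\wedge\theta_\rho)(X,Z)
 =\chi^2\bigl(du(X)Z'-du(Z)X'\bigr)+o(1)|X||Z|.
\]
This linear equation determines $a$, and the form
$X\mapsto\chi^2u'(r)\,\partial_r\wedge X'$ solves it up to $o(1)$. This proves
\eqref{eq:defect}. For $n=2$, omit all terms involving $t$.
\end{proof}

\begin{remark}\label{rem:operator}
In \eqref{eq:curvature}, the two-vector $\sigma$ need not be decomposable. The
lemma therefore also preserves a strict lower bound on the curvature operator.
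No other change of metric is used in our construction, so the same is true of
Theorem~\ref{thm:convergence} below.
\end{remark}

\section{The connection form and short-loop holonomy}\label{sec:loops}

Throughout this section, fix $\kappa\in\R$, numbers $\eps,\Lambda>0$, and a unit
vector $\xi\in\fg$. For $\zeta\in\fg$, let $\zeta^\perp$ be the component
orthogonal to $\xi$. Call a coframe \emph{admissible} if
\[
 \sec>\kappa,\qquad |\omega(X)^\perp|<\eps|X|\quad\text{for all }X\ne0 .
\]
No bound is imposed on the $\xi$-component of $\omega$.

\begin{proposition}\label{prop:loop}
Let $\theta$ be an admissible coframe on a nonempty $n$-manifold $U$. Then there
are an admissible coframe $\theta'$, arbitrarily close to $\theta$ in the
uniform norm and equal to it outside a compact set, and a piecewise smooth loop
$c$ in $U$, such that
\[
 \int_c\langle\omega',\xi\rangle>\Lambda\,L_{\theta'}(c).
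\]
\end{proposition}

If $n=2$, then $\fg=\R\xi$. In this case we apply Lemma~\ref{lem:defect} with
$\chi=1$ near the center and with $\delta$ large. By \eqref{eq:slope} and
\eqref{eq:defect}, the circle $r=\rho$, suitably oriented, is the required
loop. For the rest of the section, assume $n\ge3$.

\subsection{The extremal function}

An \emph{arc} is an injective piecewise smooth curve $\gamma:[t_0,t_1]\to U$
with nonzero one-sided derivatives. Its \emph{state} with respect to an
admissible coframe is
\[
 z(t)=\bigl(\theta(\dot\gamma),\omega(\dot\gamma)\bigr)\in
 \cO:=\{(v,\zeta)\in\R^n\times\fg:\ |\zeta^\perp|<\eps|v|\}.
\]
Put
\[
 j(v,\zeta)=\langle\zeta,\xi\rangle-\Lambda|v|,\qquad
 J(\theta,\gamma)=\int_{t_0}^{t_1}j(z(t))\,dt .
\]
Let $W$ be an open set containing $\gamma((t_0,t_1))$, and let $\eta>0$. A
\emph{$(W,\eta)$-modification} of $(\theta,\gamma)$ is a pair
$(\theta',\gamma')$ with the following properties. The coframe $\theta'$ is
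admissible, and $\theta'-\theta$ has compact support in $W$ and norm less than
$\eta$. The arc $\gamma'$ has the same endpoints as $\gamma$, and its interior
lies in $W$. Define
\[
 J^*(\theta,\gamma)=\inf_{W,\eta}\ \sup J(\theta',\gamma'),
\]
where the supremum is over all $(W,\eta)$-modifications.

For $z\in\cO$, let $V(z)\in(-\infty,\infty]$ be the supremum of all $m$ for
which $z$ has a neighborhood $N$ with the following property:
\[
 J^*(\theta,\gamma)\ge m(t_1-t_0)
\]
for every admissible coframe on every $n$-manifold and every arc whose states
lie in $N$.

\begin{lemma}\label{lem:formal}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $J^*\ge J$, and $J^*$ is superadditive under subdivision of arcs.
\item $J^*(\theta,\gamma)\ge\inf_{W,\eta}\sup J^*(\theta',\gamma')$, where the
supremum is again over all $(W,\eta)$-modifications.
\item $V$ is lower semicontinuous, $V\ge j$, and
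$J^*(\theta,\gamma)\ge\int V(z(t))\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair is a modification of itself, so $J^*\ge J$. The open subarcs of a
subdivision have pairwise disjoint open neighborhoods in $W$ that avoid the
division points and the endpoints. Modifications in these neighborhoods combine
to a modification of the whole arc, and the values of $J$ add. This proves (1).

If $(\theta',\gamma')$ is a $(W,\eta)$-modification of $(\theta,\gamma)$, then
so is each of its own $(W,\eta')$-modifications, provided that $\eta'$ is
small. This proves (2).

The first two claims in (3) follow from the definition and from $J^*\ge J$. For
the last one, we may assume that $\gamma$ is smooth. Let $m(t)$ be continuous
with $m(t)<V(z(t))$. By compactness, on each piece of a sufficiently fine
subdivision, $J^*$ is at least the integral of $m$ over that piece. Hence
$J^*\ge\int m\,dt$ by (1). Now let $m$ increase to the lower semicontinuous
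function $V(z(t))$.
\end{proof}

\subsection{Two oscillations}

We shall use gauge transformations $\theta'=e^{-f}\theta$, where $f:U\to\fg$
has compact support. They do not change the metric, and
$\omega'=e^{-f}\omega e^f+e^{-f}d(e^f)$. If $f\to0$ uniformly, with $df$ bounded
and with support in a fixed compact set, then
\begin{equation}\label{eq:gauge}
 \omega'=\omega+df+o(1).
\end{equation}

\begin{lemma}\label{lem:moves}
Let $z=(v,\zeta)\in\cO$, and define $\delta>0$ by
$3\delta=\eps-|\zeta^\perp|/|v|$. Then
\begin{equation}\label{eq:mean}
 V(z)\ge\frac1{2\pi}\int_0^{2\pi}V(Z(\phi))\,d\phi
\end{equation}
for each of the following curves:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z(\phi)=z+w\cos\phi$, where $w\in\R^n\times\fg$ is sufficiently small;
\item $Z(\phi)=\bigl(v+\alpha(\nu\cos\phi-\mu\sin\phi),\
\zeta+2^{-7/4}\delta\alpha\,\mu\wedge\nu\bigr)$, where $\mu,\nu\perp v$ are
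orthonormal and $\alpha\in\R$ is sufficiently small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be smaller than the right side of \eqref{eq:mean}. By lower
semicontinuity, there is a continuous function $V_0$ on $\cO$ with
$j\le V_0\le V$ whose mean along $Z$ exceeds $m$. We shall show that
\begin{equation}\label{eq:goal}
 J^*(\theta,\gamma)\ge m(t_1-t_0)
\end{equation}
for all arcs with states in a small bounded open neighborhood $N$ of $z$. This
neighborhood will depend only on $z$, $Z$, $V_0$, and $m$. We take it so small
that $|\tilde\zeta^\perp|<(\eps-2\delta)|\tilde v|$ for all
$(\tilde v,\tilde\zeta)\in N$.

\emph{Reductions.} By Lemma~\ref{lem:formal}, in proving \eqref{eq:goal} we may
subdivide the arc, discard arbitrarily short pieces, and pass to modifications
whose states remain in $N$, provided that these exist for all $W$ and $\eta$.
Thus we may assume that $\gamma$ is smooth. Away from its ends, replace it by a
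fine inscribed geodesic polygon with the same parameter values at the vertices.
The new curve is uniformly close to $\gamma$ in position and velocity, so it is
an arc with interior in $W$ and states in $N$. We may therefore assume that
$\gamma$ is a geodesic.

Take Fermi coordinates $(t,y)$, where $t$ is now the parameter of $\gamma$.
Let $\chi(t)$ be a cutoff function with compact support in $(t_0,t_1)$ that
equals one except near the ends. Let $\psi(r)$ be a cutoff function that equals
one near $0$, vanishes for $r\ge\sigma$, and satisfies $r|\psi'(r)|\le\sigma$.
Such a function exists for every $\sigma>0$, since $\int_0 dr/r$ diverges.
Apply \eqref{eq:gauge} with
\[
 f=-\chi(t)\psi(r)\sum_ky_k\,\omega(\partial_{y_k})\big|_{(t,0)}
\]
and let $\sigma\to0$. Up to $o(1)$, this multiplies the normal components of
$\omega$ by $1-\chi\psi\in[0,1]$. Hence the new coframe is admissible for small
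$\sigma$. The states along $\gamma$ do not change, and where $\chi=1$ the new
connection form vanishes on the normal space of $\gamma$.

We may thus assume that $\gamma$ is a geodesic along which $\omega$ vanishes on
normal vectors. Then $|\omega^\perp|<\eps-2\delta$ on a thin tube around
$\gamma$. In this tube, a change of $\omega$ by a form of norm at most $\delta$
is compatible with admissibility. Given $W$ and $\chi$ as above, fix a new
cutoff function $\psi(r)$, equal to one near $0$, such that $\chi\psi$ is
supported in this tube and in $W$. In the two constructions that follow,
$\rho\to0$ while all other data are fixed.

\emph{Construction for} (a). Write $w=(av+\nu,\ a\zeta+\beta)$, where $a\in\R$,
$\nu\perp v$, and $\beta\in\fg$. Let $\nu(t)$ be the component of $\nu$ normal
to $\gamma$ at $\gamma(t)$. Put $k(s)=\rho\chi(s)\sin(s/\rho)$. For $|a|<1/2$
and small $\rho$, the equation $t=s+ak(s)$ is a change of parameter that fixes
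every point outside the support of $\chi$. In this way we regard $s$ as a
function on the tube. Set
\[
 \gamma'(s)=\exp_{\gamma(t)}\bigl(k(s)\nu(t)\bigr),\qquad
 \theta'=e^{-f}\theta,\qquad f=\psi(r)k(s)\beta .
\]
By \eqref{eq:gauge}, we have $\omega'=\omega+\psi k'(s)\beta\,ds+o(1)$. If $w$
is small in terms of $z$ alone, the added form has norm less than $\delta$.
Writing $(v(t),\zeta(t))$ for the state of $\gamma$, we find that the state of
$\gamma'$ is
\[
 \bigl((1+ak')v(t)+k'\nu(t),\ (1+ak')\zeta(t)+k'\beta\bigr)+o(1).
\]
Here $k'=\chi\cos\phi+o(1)$, with $\phi=s/\rho$.

\emph{Construction for} (b). We may assume $\alpha\ne0$. Let $\mu(t),\nu(t)$ be
the orthonormal normal fields obtained from $v(t),\mu,\nu$ by the
Gram--Schmidt process. Let $\theta'=\theta_\rho$ be the coframe of
Lemma~\ref{lem:defect}, with our $\delta$ and with the cutoff function
$\chi\psi$. It is admissible for small $\rho$, by \eqref{eq:slope} and
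\eqref{eq:defect}. Put
\[
 \gamma'(t)=\exp_{\gamma(t)}
 \bigl(\rho\chi(t)(\mu(t)\cos\phi+\nu(t)\sin\phi)\bigr),
 \qquad\phi=\alpha t/\rho .
\]
Where $\chi=1$, this curve lies on $r=\rho$. By \eqref{eq:slope} and
\eqref{eq:defect}, its state there is
\[
 \bigl(v(t)+\alpha(\nu(t)\cos\phi-\mu(t)\sin\phi),\
 \zeta(t)+2^{-7/4}\delta\alpha\,\mu(t)\wedge\nu(t)\bigr)+o(1).
\]

\emph{Conclusion.} In both cases $\gamma'$ is a graph over $\gamma$, and
$(\theta',\gamma')$ is a $(W,\eta)$-modification for small $\rho$. Where
$\chi=1$, its state differs from $Z(\phi)$ by $o(1)$ plus an error that tends
to zero with the size of $N$, independently of $\theta$ and $\gamma$. Choose
$N$ so small that this error changes the mean of $V_0$ along $Z$ by less than
half its excess over $m$. Elsewhere the states are bounded, for small $\rho$,
by a constant independent of $\chi$, so $V_0\ge j$ is bounded below there. By
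Lemma~\ref{lem:formal}(3), $J^*(\theta',\gamma')$ is at least the integral of
$V_0$ over the states of $\gamma'$. Since $\phi$ rotates at a constant speed
that tends to infinity, this integral exceeds $m(t_1-t_0)$ if $\chi=1$ on
nearly the whole interval and $\rho$ is small. Lemma~\ref{lem:formal}(2) now
gives \eqref{eq:goal}.
\end{proof}

\subsection{The extremal function is infinite}

\begin{lemma}\label{lem:infinite}
$V\equiv\infty$ on $\cO$.
\end{lemma}

\begin{proof}
Fix $T\in\R$ and put $V_T=\min\{V,T\}$. This function is finite and lower
semicontinuous, and it also satisfies \eqref{eq:mean}. It is concave on every
segment in $\cO$. Otherwise, after subtracting the affine function with the
same values at the ends, it would attain a negative minimum inside the segment.
At the first minimum point, this would contradict Lemma~\ref{lem:moves}(a).
Hence $V_T$ is locally Lipschitz and differentiable almost everywhere. Write
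$D_\beta$ for the derivative in the direction $(0,\beta)$, where $\beta\in\fg$.

At a point of differentiability $(v,\zeta)$, Lemma~\ref{lem:moves}(b) gives
\[
 0\ge2^{-7/4}\delta\alpha\,D_{\mu\wedge\nu}V_T+o(\alpha)
\]
for both signs of $\alpha$. Thus $D_{\mu\wedge\nu}V_T=0$ whenever
$\mu,\nu\perp v$. These elements $\mu\wedge\nu$ span
$\{\beta\in\fg:\beta v=0\}$. For fixed $v$, the set
$\{\zeta:(v,\zeta)\in\cO\}$ is convex. Fubini's theorem and continuity
therefore give
\begin{equation}\label{eq:invariance}
 V_T(v,\zeta+\beta)=V_T(v,\zeta)\qquad\text{if }\beta v=0,
\end{equation}
whenever both points lie in $\cO$.

Again let $(v,\zeta)$ be a point of differentiability, and let $\mu\perp v$.
Since $n\ge3$, there is a vector $\nu$ orthogonal to $v$ and $\mu$ with
$|\nu|=|v|$. The elements $\beta_\pm=(\pm\nu-\alpha v)\wedge\mu$ satisfy
$\beta_\pm(v\pm\alpha\nu)=0$. Fix a small $\tau>0$. Concavity and
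\eqref{eq:invariance} give, as $\alpha\to0$,
\begin{align*}
 2V_T(v,\zeta)
 &\ge\sum_\pm V_T(v\pm\alpha\nu,\ \zeta\pm\tau\,\nu\wedge\mu)\\
 &=\sum_\pm V_T(v\pm\alpha\nu,\ \zeta+\tau\alpha\,v\wedge\mu)\\
 &=2V_T(v,\zeta)+2\tau\alpha\,D_{v\wedge\mu}V_T+o(\alpha).
\end{align*}
Hence $D_{v\wedge\mu}V_T=0$ as well. So all the derivatives $D_\beta V_T$
vanish almost everywhere, and $V_T(v,\zeta)$ does not depend on $\zeta$. But
$(v,t\xi)\in\cO$ for every $t$, and $V(v,t\xi)\ge t-\Lambda|v|$. Thus
$V_T\equiv T$, and $T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Choose a smooth embedded circle in $U$ and divide it into two closed arcs
$\gamma$ and $\gamma_1$. By Lemmas~\ref{lem:formal}(3) and \ref{lem:infinite},
$J^*(\theta,\gamma)=\infty$. Take $W=U\setminus\gamma_1$. For every $\eta>0$,
there is a $(W,\eta)$-modification with
$J(\theta',\gamma')>-J(\theta,\gamma_1)$. The loop formed by $\gamma'$ and
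$\gamma_1$ has the required property.
\end{proof}

\section{The frame bundle limit}\label{sec:limit}

Let $P=FM$, with distance $d$, and let $\Psi:P\to Y$ be as in
Theorem~\ref{thm:main}(i). Write $H_p$ for the isotropy group of $\Psi(p)$.
Then $\Psi$ is surjective, and its fibers are the sets $pH_p$.

We use two standard facts about compact Lie groups
\cite[Theorems~0.5.2 and II.5.4]{Bre}. Every closed subgroup is the stabilizer
of a vector in a finite-dimensional orthogonal representation. Every orbit in a
completely regular $G$-space is an equivariant retract of an invariant
neighborhood.

Call a continuous section $s$ of $P$ near $x\in M$ a \emph{slice at $x$} if
$H_{s(z)}\subset H_{s(x)}$ for all $z$ in its domain. Slices exist at every
point. Indeed, let $F$ be an equivariant retraction onto the orbit of
$\Psi(p)$. Then $(F\Psi)^{-1}(\Psi(p))$ is a principal $H_p$-subbundle near
$\pi(p)$, and any local section of it through $p$ is a slice.

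\begin{lemma}\label{lem:smooth}
After composing $\Psi$ with a continuous bundle automorphism of $P$ over the
identity, we may assume that there is a smooth slice at every point.
\end{lemma}

\begin{proof}
Let $K_j\subset M$ be the set over which $\dim H_p\ge j$. It is closed, because
slices exist. We argue by induction on $j$, assuming that there are smooth
slices at all points outside $K_j$. For $j=0$ this assumption is empty.

The main step is local. Let $O\supset M\setminus K_j$ be an open set at whose
points smooth slices exist. Let $s$ be a continuous section over an open set
$T$ such that all the groups $H_{s(z)}$ lie in one closed connected group $H$ of
dimension $j$. Let $T'$ be open with compact closure in $T$. We claim that an
automorphism supported in $T$, and arbitrarily close to the identity, produces
smooth slices at all points of $O\cup T'$.

Choose a vector $v$ with stabilizer $H$ in an orthogonal representation, and
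define an equivariant map $\sigma:P|_T\to vG$ by $\sigma(s(z)A)=vA$. It is
\emph{compatible}, by which we mean that $H_p$ fixes $\sigma(p)$ for every $p$.
Compatibility of equivariant maps into the representation is preserved by
partitions of unity on the base and by the nearest-point projection to $vG$. If
$s_1$ is a smooth slice at $z_1\in O\cap T$, then
$s_1(z)A\mapsto\sigma(s_1(z_1))A$ is smooth, compatible, and close to $\sigma$
near $z_1$. Patching such maps, with an error that tends to zero at the
frontier of $O$, we may assume that $\sigma$ is compatible and continuous over
$T$ and smooth over $O\cap T$.

By interpolating between $\sigma$ and a smooth equivariant approximation, and
projecting to $vG$, we obtain a continuous equivariant map $\sigma':P|_T\to vG$
that is arbitrarily close to $\sigma$. We can arrange that it equals $\sigma$
outside a compact subset of $T$ and is smooth over $(O\cap T)\cup T'$. For
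nearby $a,a'\in vG$, there is a unique small $\beta(a,a')\in\fg$, orthogonal to
the isotropy algebra of $a$, with $a\exp\beta(a,a')=a'$. It depends smoothly and
equivariantly on $(a,a')$. Hence
\[
 \alpha(p)=p\exp\beta\bigl(\sigma(p),\sigma'(p)\bigr)
\]
is a bundle automorphism supported in $T$ with $\sigma\circ\alpha=\sigma'$. It
is smooth over $O$, so $\Psi\circ\alpha$ still has smooth slices there.
Moreover, $\sigma'$ is compatible with $\Psi\circ\alpha$. Over $T'$ there are
smooth local sections $s'$ with $\sigma'\circ s'=v$. The new isotropy groups
along $s'$ lie in $H$. Over $K_j$ they equal $H$, since $H$ is connected and of
dimension $j$. Thus $s'$ is a smooth slice at these points, which proves the
claim.

Apply the claim successively to a countable family of sets $T$, locally finite
in $M\setminus K_{j+1}$, such that the sets $T'$ cover $K_j\setminus K_{j+1}$.
Choose the automorphisms with summable distances from the identity. Their
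composition converges uniformly to a continuous automorphism, and it is locally
a finite composition outside $K_{j+1}$. This completes the induction step.
\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:smooth}. For
$\Sigma\subset M$, let $d_\Sigma$ be the largest pseudometric on $P$ with
\[
 d_\Sigma\le d,\qquad
 d_\Sigma(p,ph)=0\quad\text{if }\pi(p)\in\Sigma\text{ and }h\in H_p .
\]
It is the infimum of the lengths of chains that consist of paths in $P$ and
finitely many free jumps from $p$ to $ph$ over $\Sigma$. It is $G$-invariant.
Write $\bar d$ for $d_\Sigma$ with $\Sigma=M$.

\begin{proposition}\label{prop:quotient}
The pseudometric $\bar d$ descends to a metric on $Y$ that induces the given
topology.
\end{proposition}

\begin{proof}
Since $\bar d$ dominates the distance in the base, it separates different
fibers. Let $s$ be a smooth slice at $x$, put $H=H_{s(x)}$, and let $\chi$ be a
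cutoff function supported in the domain of $s$ with $\chi(x)=1$. The function
\[
 s(z)A\longmapsto\chi(z)\min\{1,d_G(A,H)\},
\]
extended by zero, is Lipschitz for $d$. It is constant on the fibers
$s(z)H_{s(z)}A$ of $\Psi$, because $H_{s(z)}\subset H$. Hence it is Lipschitz
for $\bar d$, and so $\bar d(s(x),s(x)A)>0$ for $A\notin H$. By invariance,
$\bar d$ descends to a metric on $Y$. Since $\Psi$ is a quotient map and
$\bar d\le d$, the identity map $Y\to(Y,\bar d)$ is continuous. It is a
homeomorphism because $Y$ is compact.
\end{proof}

\begin{theorem}\label{thm:convergence}
If $\sec_g>\kappa$, then there are smooth metrics $g_i$ with
$\sec_{g_i}>\kappa$, converging uniformly to $g$, such that $F(M,g_i)$
converges equivariantly to $(Y,\bar d)$.
\end{theorem}

\begin{proof}
As $\Sigma$ runs through the finite subsets of $M$, the continuous functions
$d_\Sigma$ decrease to $\bar d$. The convergence is uniform by Dini's theorem.
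It therefore suffices to fix $\Sigma=\{x_1,\dots,x_k\}$ and to construct metrics
$g_\eps\to g$ with $\sec_{g_\eps}>\kappa$, together with equivariant
identifications $F(M,g_\eps)\cong P$, such that the resulting distances
$d_\eps$ converge uniformly to $d_\Sigma$. Below, $C$ does not depend on $\eps$.

\emph{The metrics.} Choose a frame $p_j$ at $x_j$, and put $H_j=H_{p_j}$. Extend
$p_j$ by radial parallel transport to a frame field $s$ near $x_j$, with coframe
$\theta$. Then $|\omega|\le Cr$, where $r$ is the distance from $x_j$. For small
$\eps$, we thus have $|\omega|<\eps$ on the closed ball $B_j$ of radius $\eps^2$
about $x_j$.

Since $H_j$ is compact and connected, it has a finite $\eps$-net of elements
$\exp(-t_l\xi_l)$, where $t_l>0$ and the $\xi_l$ are unit vectors in its Lie
algebra. (If $H_j$ is trivial, we make no change near $x_j$.) In normal
coordinates, choose disjoint closed Euclidean balls $U_l$ in the interior of
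$B_j\setminus\{x_j\}$, so that the radial segment from $x_j$ to the nearest
point $z_l$ of $U_l$ meets no other ball. Apply Proposition~\ref{prop:loop} in
the interior of each $U_l$, with $\xi=\xi_l$ and $\Lambda>2t_l/D_l$, where $D_l$
is the Euclidean diameter of $U_l$. This gives a coframe $\theta'$ with
$|\theta'-\theta|<\eps$, and hence a metric $g_\eps$ with
$\sec_{g_\eps}>\kappa$. We identify $F(M,g_\eps)$ with $P$ by matching the frame
fields dual to $\theta'$ and $\theta$.

A curve $s(z(t))A(t)$ over $B_j$ then has squared speed
\[
 |\theta'(\dot z)|^2+|\omega'(\dot z)+\dot AA^{-1}|^2 .
\]
The component of $\omega'$ orthogonal to the Lie algebra of $H_j$ has norm less
than $\eps$. So the speed of the curve $H_jA(t)$ in $H_j\backslash G$ is at most
\begin{equation}\label{eq:speed}
 |\omega'(\dot z)+\dot AA^{-1}|+\eps|\theta'(\dot z)| .
\end{equation}

\emph{Short loops.} Put $\lambda=\langle\omega',\xi_l\rangle$, and let $c$ be
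the loop in $U_l$ given by Proposition~\ref{prop:loop}. Traversing it several
times, we may assume that its Euclidean length is at least $D_l$. Cut it into
$m$ pieces of Euclidean length between $D_l$ and $2D_l$, and join the division
points to $z_l$ by straight segments. This gives $m$ loops at $z_l$, each of
Euclidean length at most $4D_l$. The integrals of $\lambda$ over these loops add
up to $\int_c\lambda>\frac12\Lambda mD_l>mt_l$. Hence one of the integrals
exceeds $t_l$. Shrinking that loop linearly to $z_l$, we find by continuity a
loop $c_l$ of length at most $C\eps^2$ with $\int_{c_l}\lambda=t_l$.

A horizontal lift of $c_l$ satisfies $\dot AA^{-1}=-\omega'(\dot c_l)$. By
admissibility, the curve $\exp(\xi_l\int\lambda)A$ has speed at most
$\eps|\dot c_l|$. Thus the holonomy of $c_l$ is within $C\eps^3$ of
$\exp(-t_l\xi_l)$. The frame field $s$ is still parallel along the segment from
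$x_j$ to $z_l$, so $d_\eps(p_j,p_jh)\le C\eps$ for all $h\in H_j$. By
\eqref{eq:speed}, the horizontal lift of a radial segment starting at $s(z)$,
$z\in B_j$, ends within $C\eps^3$ of $p_jH_j$. Consequently
\begin{equation}\label{eq:cap}
 d_\eps\bigl(s(z)A,\,p_jhA\bigr)\le C\eps
 \qquad(z\in B_j,\ h\in H_j,\ A\in G).
\end{equation}

\emph{The upper bound.} The metric is unchanged outside the balls $B_j$. By
\eqref{eq:cap}, every frame over $B_j$ is $C\eps$-close, for both $d$ and
$d_\eps$, to a frame over $\partial B_j$. Going around the balls therefore gives
\begin{equation}\label{eq:equi}
 d_\eps\le C(d+\eps).
\end{equation}
The set $\pi^{-1}(\Sigma)$ has codimension $n\ge2$. So two points outside it are
joined by almost minimizing paths that avoid it, and each such path avoids the
preimages of the $B_j$ for small $\eps$. Hence the pseudometric
$\limsup_{\eps\to0}d_\eps$ is at most $d$ on a dense set, and by
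\eqref{eq:equi} everywhere. By \eqref{eq:cap}, it vanishes on the jumps over
$\Sigma$. Thus $\limsup d_\eps\le d_\Sigma$.

\emph{The lower bound.} Let $\varrho$ be the radial self-map of $B(x_j,\eps)$
given by $r\mapsto\max\{0,r-\eps^2\}/(1-\eps)$. Define $R:P\to P$ by
$R(s(z)A)=s(\varrho(z))A$ over these balls, and as the identity elsewhere. Over
the annuli $\eps^2\le r\le\eps$, the map $R$ increases lengths by a factor of at
most $1+C\eps$, because $|\omega|\le C\eps$ on $B(x_j,\eps)$. Over $B_j$, it
sends $s(z)A$ to $p_jA$, and $d_\Sigma(p_jA,p_jA')$ is at most the distance from
$H_jA$ to $H_jA'$ in $H_j\backslash G$. By \eqref{eq:speed}, it follows that
$R:(P,d_\eps)\to(P,d_\Sigma)$ is $(1+C\eps)$-Lipschitz. Since $d(Rp,p)\le\eps$,
we obtain
\[
 d_\Sigma\le(1+C\eps)d_\eps+2\eps .
\]
Thus $d_\eps\to d_\Sigma$ pointwise, and by \eqref{eq:equi} uniformly.
\end{proof}

\section{Local topology and the proof of Theorem \ref{thm:criterion}}

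In this section we assume the hypotheses of Theorem~\ref{thm:criterion}.
Perelman's stability theorem \cite{Kap} states that, for a noncollapsing
sequence with a lower curvature bound, the Gromov--Hausdorff approximations
$M_i\to X$ differ by $o(1)$ from homeomorphisms $\phi_i:M_i\to X$. In
particular, $X$ is a topological $n$-manifold. We apply this to the
approximations induced by the $f_i$.

\begin{lemma}\label{lem:slice}
Let $y\in Y$ have isotropy group $H$. There are a neighborhood $U$ of $\pi(y)$
and a continuous equivariant map $F:\pi^{-1}(U)\to H\backslash G$ with $F(y)=H$.
For large $i$, there are continuous equivariant maps
$F_i:FM_i|_{\phi_i^{-1}(U)}\to H\backslash G$ such that $F_i(q_i)\to F(q)$
whenever $f_i(q_i)\to q\in\pi^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $v$ be a vector with stabilizer $H$ in an orthogonal representation. For
$\eta>0$, put
\[
 \Phi(q)=c\int_G\max\{0,\eta-d(qA^{-1},y)\}\,vA\,dA,
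\]
where $c$ is chosen so that the weights have integral one when $q=y$. This map
is continuous and equivariant, and $\Phi(y)\to v$ as $\eta\to0$. Fix $\eta$ so
small that $\Phi(y)$ lies in a tubular neighborhood of the orbit $vG$. The
nearest point $v'\in vG$ is fixed by $H$. Its stabilizer is a conjugate of $H$
that contains $H$, so it equals $H$. Identify $vG=v'G$ with $H\backslash G$ by
means of $v'$, and let $F$ be the nearest-point projection of $\Phi$, over a
small neighborhood $U$ of $\pi(y)$.

Choose $p_i$ with $f_i(p_i)\to y$, and define $\Phi_i$ on $FM_i$ by the same
formula, with $p_i$ in place of $y$ in the integrand. Then
$\Phi_i-\Phi\circ f_i\to0$ uniformly, and we let $F_i$ be the projection of
$\Phi_i$.
\end{proof}

\begin{proposition}\label{prop:connected}
Every isotropy group $H$ of $Y$ is connected.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{lem:slice}, with $U$ a coordinate ball. After
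multiplying $p_i$ by elements of $G$ that tend to the identity, we may assume
$F_i(p_i)=H$. The set $Q_i=F_i^{-1}(H)$ is a principal $H$-bundle over the
contractible space $\phi_i^{-1}(U)$.

Let $A\in H$. Since $d(p_i,p_iA)\to0$, there are paths $c_i$ from $p_i$ to
$p_iA$ whose lengths tend to zero. The loops $F_i\circ c_i$ converge uniformly
to the constant loop at $H$. Let $\sigma$ be a local section of
$G\to H\backslash G$ with $\sigma(H)=e$. For large $i$, the path
$c_i\cdot\sigma(F_i\circ c_i)^{-1}$ joins $p_i$ to $p_iA$ inside $Q_i$. As $Q_i$
is a trivial bundle, $A$ lies in the identity component of $H$.
\end{proof}

\begin{proposition}\label{prop:trivial}
The function $x\mapsto\dim\pi^{-1}(x)$ is lower semicontinuous, $X_0$ is open
and dense, and $\pi$ is locally trivial over $X_0$.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:slice}, every orbit over $U$ meets
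$F^{-1}(H)$, and the isotropy groups of the points of $F^{-1}(H)$ lie in $H$.
This gives semicontinuity. On any nonempty open set, the dimension therefore
takes its maximum on a nonempty open subset, so $X_0$ is open and dense. If the
dimension is constant on $U$, these isotropy groups equal $H$, because $H$ is
connected. Then
\[
 (\pi,F):\pi^{-1}(U)\longrightarrow U\times(H\backslash G)
\]
is a proper continuous bijection, and hence a homeomorphism.
\end{proof}

For the next proof, recall that a topological manifold with boundary embeds in
a Euclidean space as a neighborhood retract, and that its boundary has a
collar. For an $N$-manifold $W$ with boundary, there is a duality isomorphism
$H^n_c(W)\cong H_{N-n}(W,\partial W)$ with $\Z_2$ coefficients, which is natural
for inclusions of open sets (see \cite[Section~3.3]{Hat}). All coefficients
below are in $\Z_2$.

\begin{proposition}\label{prop:singular}
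If a neighborhood of $y\in Y$ is a manifold with possibly empty boundary, then
$\pi(y)\in X_0$.
\end{proposition}

\begin{proof}
Let $N$ be the dimension of this manifold. Since $G$ acts by homeomorphisms,
$\pi(y)$ has a neighborhood $U$ whose preimage is an $N$-manifold with boundary.
By Proposition~\ref{prop:trivial}, the orbits over $U\cap X_0$ have dimension
$k=N-n$, and all orbits over $U$ have dimension at most $k$. It remains to show
that the orbit $O$ over an arbitrary point $x\in U$ has dimension at least $k$.

Identify a neighborhood of $x$ in $U$ with $\R^n$, so that $x=0$. Let $B_t$ be
the open ball of radius $t$ about $0$, and put $W=\pi^{-1}(\R^n)$ and
$W_t=\pi^{-1}(B_t)$. We first find a continuous map
\begin{equation}\label{eq:section}
 s:\overline B_1\to W,\qquad|\pi(s(z))-z|<1/4 .
\end{equation}
The bundle $FM_i$ has a continuous section over the disk
$\phi_i^{-1}(\overline B_1)$. Composing it with $\phi_i^{-1}$ and $f_i$ gives
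maps $s_i:\overline B_1\to\pi^{-1}(\overline B_2)$, with
$\pi\circ s_i\to\mathrm{id}$ uniformly. On each simplex of a sufficiently fine
triangulation, $s_i$ oscillates by at most $2\eps_i$. Embed $W$ as a
neighborhood retract in a Euclidean space, interpolate linearly between the
values of $s_i$ at the vertices, and retract to $W$. For large $i$, this gives
\eqref{eq:section}.

For $t<1/2$, the map $s$ sends $\partial B_1$ into
$W\setminus\pi^{-1}(\overline B_t)$, and $\pi\circ s$ is homotopic to the
inclusion as a map of pairs
$(\overline B_1,\partial B_1)\to(\R^n,\R^n\setminus\overline B_t)$. So $\pi^*$
is injective on $H^n(\R^n,\R^n\setminus\overline B_t)$. By excision and passage
to the direct limit,
\[
 \pi^*:H_c^n(B_{1/2})\longrightarrow H_c^n(W_{1/2})
\]
is injective. The generator of $H_c^n(B_{1/2})$ comes from $H_c^n(B_t)$ for
every small $t$. By duality, the map induced by inclusion,
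\begin{equation}\label{eq:nonzero}
 H_k(W_t,\partial W_t)\longrightarrow H_k(W_{1/2},\partial W_{1/2}),
\end{equation}
is therefore nonzero for every small $t$.

If $O$ meets $\partial W$, then it is contained in $\partial W$. In that case
$W_t$ lies in a collar of $\partial W_{1/2}$ for small $t$, and
\eqref{eq:nonzero} vanishes, a contradiction. Hence $\partial W_t$ is empty for
small $t$. Lemma~\ref{lem:slice} provides a retraction $W_t\to O$. For small $t$
it is uniformly close to the inclusion, and hence homotopic to it in $W_{1/2}$.
Thus \eqref{eq:nonzero} factors through $H_k(O)$, which shows that
$\dim O\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Part (a) is Proposition~\ref{prop:connected}. Part (b) follows from
Proposition~\ref{prop:trivial}, since $X$ is a manifold, and part (c) is
Proposition~\ref{prop:singular}. If $X_0=X$, then the conjugacy class of the
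isotropy group is locally constant on the connected space $X$. The converse is
immediate.
\end{proof}

\section{Smooth bases and the proof of Theorem \ref{thm:main}}

We now assume that $M_i\to(M,g)$ with a uniform lower bound on sectional
curvature, and that $FM_i$ converges equivariantly to $Y$. Identify $Y/G$ with
$M$, and let $\phi_i:M_i\to M$ be the approximations induced by the $f_i$.

The next lemma uses the embedding by distance functions familiar from the
fibration theorem \cite{Yam}. We need an additional integral estimate for the
connections. For the weak convergence of the curvature tensors in this
situation, see \cite{LP}.

\begin{lemma}\label{lem:bv}
For large $i$, there are diffeomorphisms $M_i\to M$, at uniform distance $o(1)$
from $\phi_i$, such that the resulting metrics $g_i$ on $M$ converge uniformly
to $g$ and satisfy
\begin{equation}\label{eq:bv}
 \limsup_{i\to\infty}\int_M\psi\,|\nabla^{g_i}-\nabla^g|\le C\int_M\psi
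\end{equation}
for every smooth function $\psi\ge0$. The constant $C$ does not depend on
$\psi$.
\end{lemma}

\begin{proof}
Fix $r_0>0$ smaller than the injectivity radius of $M$. Let $\chi$ be a smooth
nondecreasing function on $[0,\infty)$ that equals $t^2$ near $0$ and is
constant for $t\ge r_0$. By compactness, finitely many functions of the form
$u^a=\chi(d(x_a,\cdot))$ are the components of a smooth embedding
$u:M\to\R^N$. By Hessian comparison, the corresponding functions on $M_i$ are
semiconcave, with a constant independent of $i$. On a closed manifold, a
function that is $\lambda$-concave along geodesics is a uniform limit of smooth
functions with Hessian at most $\lambda+1$ \cite{GW}. Hence there are smooth
maps $u_i:M_i\to\R^N$ and a constant $\lambda$ with
\begin{equation}\label{eq:concave}
 u_i-u\circ\phi_i\to0\ \text{ uniformly},\qquad\nabla^2u_i^a\le\lambda .
\end{equation}
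Applying the second bound along geodesics in the direction $-\nabla u_i^a$
shows that the $du_i$ are uniformly bounded.

Suppose that $\phi_i(x_i)\to x$, and let $e_1,\dots,e_n$ be an orthonormal basis
at $x$. Let $e_{k,i}^\pm$ be the initial directions of minimizing geodesics from
$x_i$ to points that converge to $\exp_x(\pm r_0e_k)$. By Toponogov's theorem,
angles are lower semicontinuous. Thus $e_{k,i}^++e_{k,i}^-\to0$, and the inner
products of $e_{k,i}^\pm$ and $e_{l,i}^\pm$ are at most $o(1)$ for $k\ne l$ and
all choices of signs. So the $e_{k,i}^+$ are asymptotically orthonormal.
Applying \eqref{eq:concave} along these geodesics gives
\[
 \liminf_{i\to\infty}du_i^a(e_{k,i}^\pm)\ge\pm du^a(e_k).
\]
Together, these statements show that $du_i(e_{k,i}^+)\to du(e_k)$.

Let $\Pi$ be the nearest-point projection to $u(M)$, and put
$\Theta_i=u^{-1}\circ\Pi\circ u_i$. By the preceding paragraph, the
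differentials of $\Theta_i$ are uniformly close to isometries. Hence $\Theta_i$
is a covering map for large $i$. Two points with the same image are at distance
$o(1)$, so a minimizing geodesic between them projects to a short loop in $M$.
This loop is contractible, and so the two points coincide. Thus $\Theta_i$ is a
diffeomorphism. If we use it to identify $M_i$ with $M$, then $g_i\to g$
uniformly and $u_i\to u$ in $C^1$.

The tensor $\nabla^g-\nabla^{g_i}$ is the Hessian of the map $\Theta_i$. The
chain rule and \eqref{eq:concave} bound its norm by
\[
 C\bigl(1+|\nabla^2u_i|\bigr)\le C\sum_a\bigl(C-\Delta_{g_i}u_i^a\bigr).
\]
Finally, integration by parts gives
\[
 -\int\psi\,\Delta_{g_i}u_i^a\,d\!\Vol_{g_i}
 =\int\langle d\psi,du_i^a\rangle_{g_i}\,d\!\Vol_{g_i}
 \longrightarrow-\int\psi\,\Delta_gu^a\,d\!\Vol_g .
\]
The limit is at most $C\int\psi$, which proves \eqref{eq:bv}.
\end{proof}

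\begin{proposition}\label{prop:map}
There is a Lipschitz equivariant map $\Psi:FM\to Y$ that covers the identity of
$M$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:bv}, and identify $F(M,g_i)$ with $P=F(M,g)$ by means of the
symmetric square root of $g^{-1}g_i$. The connection forms then differ by a form
$a_i$ with $|a_i|\le C|\nabla^{g_i}-\nabla^g|$. Let $d_i$ be the resulting
distance on $P$. For each $y$ in a countable dense subset of $Y$, choose
$p_i^y\in P$ with $f_i(p_i^y)\to y$, and put
\[
 \varphi_i^y=\min\{1,d_i(\cdot,p_i^y)\}.
\]
With respect to the fixed metric on $P$, we have
$|d\varphi_i^y|\le C(1+|a_i|)$ almost everywhere. By \eqref{eq:bv}, these
functions are bounded in $W^{1,1}(P)$. After passing to a diagonal subsequence,
they converge in $L^1$ and almost everywhere, for each $y$. Again by
\eqref{eq:bv}, the distributional gradient of each limit is a measure bounded by
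$C$ times the volume measure. So each limit agrees almost everywhere with a
$C$-Lipschitz function, where $C$ does not depend on $y$.

For almost every $p$, the numbers $\min\{1,d(f_i(p),y)\}$ therefore converge for
all $y$ in the dense set. Since $Y$ is compact, $f_i(p)$ converges to a point
$\Psi(p)$. Outside a null set, we have
\[
 \min\{1,d(\Psi(p),\Psi(q))\}\le C\,d(p,q).
\]
Hence $\Psi$ extends from this set of full measure to a Lipschitz map on $P$.
The identity $\pi\circ\Psi=\pi$ and, for each $A\in G$, the identity
$\Psi(pA)=\Psi(p)A$ hold almost everywhere. By continuity, they hold everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:smooth}, Proposition~\ref{prop:quotient}, and
Theorem~\ref{thm:convergence} show that (i) implies (ii). Clearly (ii) implies
(iii). Under (iii), the sequence is noncollapsing by Lemma~\ref{lem:bv}, so
Propositions~\ref{prop:connected} and \ref{prop:map} give (i).
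\end{proof}

\section{Prescribed singularities}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (a), identify $p$ with $ph$ whenever $\pi(p)\in K$ and $h\in\SO(n)$. For
(b), fix a frame $p$ at $x$, and identify $pA$ with $phA$ for $h\in H$ and
$A\in G$. In both cases the equivalence relation on $FM$ is closed and
$G$-invariant. So the quotient is a compact Hausdorff $G$-space that satisfies
Theorem~\ref{thm:main}(i). In (a), the dimension of the fibers is locally
constant exactly on $M\setminus K$, because $K$ is closed and nowhere dense.
Theorem~\ref{thm:criterion} then identifies the nonmanifold points.

For (c), use the quotient in (a), with $M$ the unit sphere and $K$ a pair of
antipodal points. Over $S^n\setminus K$, the bundle $F^+S^n$ is homeomorphic to
$(0,\pi)\times S^{n-1}\times\SO(n)$. Hence each component of the quotient is the
suspension of $S^{n-1}\times\SO(n)$. The limit metric in
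Theorem~\ref{thm:convergence} does not depend on $\kappa<1$. Let $\kappa\to1$,
take a diagonal sequence, and rescale the metrics by factors tending to one so
that $\sec\ge1$. This changes the frame bundle metrics by bi-Lipschitz factors
that tend to one.
\end{proof}

\section{On what remains of Yamaguchi's conjecture}

For a sequence $M_i$, let $\Omega(r)$ be the supremum of the distance in $G$
between the identity and the holonomy of a loop of length at most $r$ in some
$M_i$. In \cite[Theorem~10.1]{QT}, the condition $\Omega(r)\to0$ is shown to be
sufficient for a noncollapsed limit to be a manifold of dimension $n(n+1)/2$.
It is also necessary.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:criterion}, the following are
equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y$ is a topological manifold of dimension $n(n+1)/2$;
\item $G$ acts freely on $Y$;
\item $\Omega(r)\to0$ as $r\to0$.
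\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion}, (1) holds if and only if all isotropy groups
have dimension zero. Since they are connected, this is equivalent to (2). A path
of length $\ell$ from $p$ to $pA$ projects to a loop of length at most $\ell$
whose holonomy is within $\ell$ of $A$. Hence (3) implies (2), as in \cite{QT}.
If (3) fails, there are loops in $M_{i_k}$ whose lengths tend to zero and whose
holonomies converge to some $A\ne e$. Since each $M_i$ is smooth and compact,
$i_k\to\infty$. The horizontal lifts of these loops subconverge to a point of
$Y$ that is fixed by $A$.
\end{proof}

Three questions are not settled here. First, Theorem~\ref{thm:main} describes
the topology of the limits and one metric realizing each of them, but not all
the limit metrics. Second, when $X$ is singular, we do not know whether there is
always an equivariant map $FM_i\to Y$ covering a homeomorphism $M_i\to X$ for
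large $i$. If there is, then condition (i) of Theorem~\ref{thm:main}, with $M$
allowed to vary, describes all noncollapsed limits. Third, we say nothing about
collapsing sequences, to which Perelman's stability theorem does not apply.

\end{document}
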